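\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Li}{\mathcal L}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\db}{\bar\partial}
\newcommand{\Wb}{\overline W}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{Stability of $3$-Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

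\begin{document}

\begin{abstract}
We solve the linear stability problem for closed $3$-Sasakian manifolds of any dimension $4n+3$. On transverse traceless tensors, the Einstein operator has no non-positive eigenvalues other than $-8n$, $-(4n+1)$ and $0$. The manifold is linearly semistable exactly when its hyperk\"ahler cone has no infinitesimal deformation of negative weight. The coindex equals $3b_2$ plus a term given by an index on the twistor space, and this term vanishes in the regular case. We compute the coindex and the nullity of all homogeneous examples, and we express both numbers for all seven-dimensional examples through the orbit types of the $\Sp(1)$-action and the dimension of the automorphism group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Einstein $m$-manifold with $\mathrm{Ric}=(m-1)g$. The second variation of the Einstein--Hilbert functional on transverse traceless (TT) tensors is governed by the \emph{Einstein operator} $\Delta_E=\Delta_L-2(m-1)$, where $\Delta_L$ is the Lichnerowicz Laplacian. The number of its negative eigenvalues on TT tensors is the \emph{coindex} of $g$, and the dimension of its kernel is the \emph{nullity}. The metric is \emph{linearly semistable} if the coindex is zero, and \emph{strictly stable} if the nullity is zero too. These notions are closely tied to the behaviour of the Ricci flow near $g$ \cite{Kr}. We refer to \cite{SS} for a survey.

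Einstein metrics with a parallel spinor are semistable \cite{DWW}, and those with an imaginary Killing spinor are strictly stable (see \cite{Wa}). The corresponding problem for real Killing spinors has been pursued in \cite{Wa,WW,SWW}, and $3$-Sasakian manifolds form one of its basic cases. For them, the known general results are one-sided. Gibbons, Hartnoll and Pope proved that $\Delta_E\ge-(m-1)^2/4$ \cite{GHP,Wa}. Semmelmann, Wang and Wang proved that the coindex is at least the second Betti number $b_2$ \cite{SWW}, after instability had been found for particular families in \cite{WW}. Van Coevering obtained elements of the kernel from deformations of the twistor space \cite{vC}. Nagy and Semmelmann studied the second, squashed, Einstein metric in dimension seven \cite{NS}. These results do not decide whether a $3$-Sasakian manifold with $b_2=0$ is stable, and they do not give the coindex.

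In this paper we settle both questions in all dimensions $m=4n+3$. Theorem \ref{main} shows that the only possible non-positive eigenvalues of $\Delta_E$ are $-8n$, $-(4n+1)$ and $0$, and that
\[
\operatorname{coindex}=3\,b_2(M)+6\,t_{-1}.
\]
Here $t_{-1}$ is the dimension of the space of infinitesimal deformations of weight $-1$ of the complex cone over $M$. It can be computed by the Riemann--Roch theorem. Thus the stability of the metric is decided by holomorphic data.

The structure forms that we use also appear in work of Gonz\'alez-D\'avila, Mart\'\i n Cabrera and Salvai \cite[Theorem 4.1 and \S5.4]{GMS}. If two forms satisfy $\nabla_X\Psi=\lambda X\hook\Phi$ and $\nabla_X\Phi=\mu X^\flat\wedge\Psi$, then their rough Laplacians are found by algebra alone. They combine the three such pairs of a $3$-Sasakian manifold to produce eigenforms of constant length, and hence harmonic sections of sphere bundles. We let the same three pairs act on unknown eigentensors. The calculation is shortest on the cone, where each pair becomes one parallel form \cite{Ba,Se}. The pairs are used twice: first to turn an eigentensor into three two-forms, and then to raise the type of the derivative of such a form. The second step produces the gaps in the spectrum.

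Several other ingredients have precedents. Composing a two-form with a complex structure is the construction used in \cite{SWW}. Homogeneous harmonic tensors on Calabi--Yau cones are analysed in \cite{HS}, and the action of $\mathfrak{sp}(1)$ on forms is a standard tool in hyperk\"ahler geometry \cite{Ve}. Our positivity argument was suggested by the unitarity bounds of superconformal field theory, whose relation with the cohomology of cones is described in \cite{EST}. On smooth quaternion-K\"ahler manifolds, related eigenvalue bounds follow from Weitzenb\"ock formulas \cite{SW1,Ho}.

Finally, we apply the result to regular, homogeneous and seven-dimensional $3$-Sasakian manifolds. Hitchin's orbifolds give infinitely many two-connected examples on which the eigenvalue $-(4n+1)$ occurs. Hence the condition $b_2=0$ does not imply semistability. Our formula for the nullity contains one spectral term, which we evaluate only in the homogeneous and seven-dimensional cases. We do not study nonlinear stability when the nullity is positive.

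\section{Preliminaries}

Throughout, $M$ is a closed connected $3$-Sasakian manifold of dimension $m=4n+3$, $n\ge1$. Spherical space forms are strictly stable \cite{SS}, so \emph{we always assume that $M$ does not have constant curvature}. Standard facts on $3$-Sasakian geometry are taken from \cite[Chapter 13]{BG}.

The structure consists of orthonormal Killing fields $\xi_1,\xi_2,\xi_3$, with $[\xi_1,\xi_2]=-2\xi_3$ and cyclically, such that $\eta_a=\xi_a^\flat$ and $F_a=\frac12d\eta_a$ satisfy
\begin{equation}\label{pairs}
\nabla_X\eta_a=X\hook F_a,\qquad \nabla_XF_a=-X^\flat\wedge\eta_a .
\end{equation}
These are the pairs of \cite{GMS}. Let $C=(0,\infty)\times M$ carry the metric $dr^2+r^2g$, identify $M$ with $\{r=1\}$, and put $R=r\partial_r$. Equations \eqref{pairs} say that the forms
\[
\omega_a=r\,dr\wedge\eta_a+r^2F_a
\]
are parallel. We identify a two-tensor $A$ with an endomorphism by $A(X,Y)=\langle AX,Y\rangle$. Then the $\omega_a$ correspond to complex structures with $I_1I_2=I_3$ and $\xi_a=I_aR$. The cone is hyperk\"ahler, hence Ricci-flat. Moreover, $\nabla R=\mathrm{Id}$, and the curvature tensor of $C$ vanishes when one argument is $R$. Since $C$ is not flat, its holonomy is irreducible by Gallot's theorem \cite{Ga}.

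The fields $\xi_a$ generate a locally free isometric action of $\Sp(1)$ which rotates the $I_a$:
\begin{equation}\label{rot}
\Li_{\xi_1}I_1=0,\qquad \Li_{\xi_1}I_2=-2I_3,\qquad \Li_{\xi_1}I_3=2I_2 .
\end{equation}
The quotient $Q=M/\Sp(1)$ is a quaternion-K\"ahler orbifold with Einstein constant $4(n+2)$, and the fibres of $M\to Q$ are totally geodesic. We write $V_k$ for the irreducible complex representation of $\Sp(1)$ of dimension $k+1$. The eigenvalues of $\Li_{\xi_1}$ on $V_k$ are $ik,i(k-2),\dots,-ik$. A form with $\Li_{\xi_1}\varphi=iq\varphi$ is said to have \emph{charge} $q$.

We denote by $\Delta$ the Lichnerowicz Laplacian of $C$, which on forms is the Hodge Laplacian, and we call a tensor \emph{harmonic} if $\Delta$ annihilates it. This operator commutes with parallel bundle maps \cite{SW2}, with $d$ and $\delta$, and with the Hessian of functions. A tensor on $C$ has \emph{degree} $\gamma$ if it is $r^\gamma$ times a tensor which is parallel along the rays. A $p$-form of degree $\gamma$ satisfies $\Li_R\varphi=s\varphi$ with $s=\gamma+p$, and we call $s$ its \emph{weight}.

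If $\alpha$ is a $p$-form on $M$, then $r^s\alpha$ is coclosed if and only if $\alpha$ is. If $h$ is a traceless symmetric tensor on $M$, then $r^{\gamma+2}h$ is divergence-free if and only if $h$ is. In these cases, separation of variables gives the well-known formulas
\begin{align}
\Delta(r^s\alpha)&=r^{s-2}\big(\Delta^M\alpha-s(s+m-1-2p)\alpha\big),\label{sepform}\\
\Delta(r^{\gamma+2}h)&=r^{\gamma}\big(\Delta_Eh-\gamma(\gamma+m-1)h\big).\label{septt}
\end{align}

Let $\fs$ and $\fb$ be the bundles of skew and of symmetric endomorphisms of $TC$ which commute with $I_1,I_2,I_3$. There are parallel orthogonal splittings
\begin{equation}\label{split}
\Lambda^2T^*C=\fs\oplus\fb I_1\oplus\fb I_2\oplus\fb I_3,\qquad
S^2T^*C=\fb\oplus\fs I_1\oplus\fs I_2\oplus\fs I_3 .
\end{equation}

\begin{lemma}\label{liouville}
Let $\varphi$ be a harmonic tensor of degree $\gamma$, with $1-m<\gamma\le0$.
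\begin{enumerate}[\rm(i)]
\item If $\varphi$ is a one-form, then $\varphi=0$.
\item If $\varphi$ is a section of $\fb$, then it is a constant multiple of the identity, and it is zero when $\gamma<0$.
\item If $\varphi$ is a two-form, then its $\fs^\perp$-component is $\sum c_a\omega_a$ with constants $c_a$, and it is zero when $\gamma<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On one-forms, $\Delta=\nabla^*\nabla$. On two-forms, $\Delta-\nabla^*\nabla$ is a multiple of the curvature operator. This operator is symmetric and takes values in $\fs$, so it vanishes on $\fb I_1$. Hence $\Delta=\nabla^*\nabla$ on $\fb$ as well.

In cases (i) and (ii), the restriction of $\varphi$ to $M$ is therefore an eigensection of the rough Laplacian of the restricted connection, with eigenvalue $\gamma(\gamma+m-1)\le0$. So either $\varphi=0$, or $\gamma=0$ and $\varphi$ is parallel. Irreducibility of the holonomy gives (i) and (ii), and (iii) follows from \eqref{split}.
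\end{proof}

Let $\fg$ be the Lie algebra of infinitesimal automorphisms of the $3$-Sasakian structure. Its elements are the Killing fields $K$ of $M$ whose extensions to $C$ satisfy $\nabla K\in\fs$. They commute with the $\xi_a$. For $K,K_1,K_2,K_3\in\fg$ we have
\begin{equation}\label{indep}
\operatorname{grad}\langle\xi_a,K\rangle=-2I_aK,\qquad\qquad
\textstyle\sum_aI_aK_a=0\ \Longrightarrow\ K_1=K_2=K_3=0 .
\end{equation}
The first formula follows from $\nabla\xi_a=I_a$ and $\nabla_RK=K$. For the second, applying $\Li_{\xi_1}^2$ and using \eqref{rot} gives $I_2K_2+I_3K_3=0$. Hence $K_1=0$, and similarly for $K_2$ and $K_3$.

\section{Eigentensors and two-forms on the cone}

We first show that harmonic sections of $\fs$ of small degree satisfy two first-order conditions.

\begin{lemma}\label{horizontal}
Let $A$ be a harmonic section of $\fs$ of degree $\gamma\in[-\frac{m-1}2,0]$. Then $\delta A=0$. If $\gamma<0$, then $AR=0$. If $\gamma=0$, then $AR\in\fg$.
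\end{lemma}

\begin{proof}
The one-form $\delta A$ is harmonic of degree $\gamma-1>1-m$, so it vanishes by Lemma \ref{liouville}. Put $\alpha=R\hook A$. From $\nabla R=\mathrm{Id}$ and the vanishing of the curvature on $R$, we obtain
\[
\delta\alpha=-R\hook\delta A=0,\qquad \Delta\alpha=R\hook\Delta A+2\delta A=0 .
\]
Also, $\alpha(R)=0$ and $\alpha$ has weight $\gamma+2$. By \eqref{sepform}, the restriction of $\alpha$ to $M$ is a coclosed eigenform with eigenvalue $(\gamma+2)(\gamma+m-1)$. This number is at most $2(m-1)$, with equality only for $\gamma=0$. On the other hand, Bochner's formula shows that $\Delta^M\ge2(m-1)$ on coclosed one-forms, with equality exactly for Killing forms. Hence $\alpha=0$ if $\gamma<0$, and $K=AR$ is a Killing field if $\gamma=0$.

In the latter case, $d\alpha$ is harmonic of degree $0$, so its $\fs^\perp$-component is $\sum c_a\omega_a$. Let $\Lambda_a$ denote contraction with $\omega_a$. The form $A$ is coclosed, primitive and of type $(1,1)$ for $I_a$. The K\"ahler identities then give
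\begin{equation}\label{primitive}
\Lambda_a\,dA=0 .
\end{equation}
Since $d\alpha=2A-R\hook dA$, we get $\Lambda_ad\alpha=0$. Thus $c_a=0$ and $K\in\fg$.
\end{proof}

For $s\in[\frac{5-m}{2},2]$, let $\A_s$ be the space of harmonic sections $A$ of $\fs$ of weight $s$ with $AR=0$. Such a form is coclosed, and $A\xi_a=I_aAR=0$. By \eqref{sepform}, its restriction to $M$ is an eigenform with eigenvalue $s(s+m-5)$. Therefore $\A_s$ is a finite-dimensional $\Sp(1)$-module, and $\A_s=0$ for $s<0$.

\begin{proposition}\label{reduction}
Let $\gamma\in[-\frac{m-1}2,0]$ and $\mu=\gamma(\gamma+m-1)$. The map
\[
(A_1,A_2,A_3)\longmapsto (A_1I_1+A_2I_2+A_3I_3)|_M
\]
is an isomorphism from $\A_{\gamma+2}\oplus\A_{\gamma+2}\oplus\A_{\gamma+2}$ onto the space of TT tensors $h$ with $\Delta_Eh=\mu h$.
\end{proposition}

\begin{proof}
If $A_a\in\A_{\gamma+2}$, then $H=\sum A_aI_a$ is symmetric, traceless, divergence-free and harmonic, and $HR=0$. By \eqref{septt}, it restricts to a TT eigentensor. The map is injective by \eqref{split}.

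Conversely, given $h$, the tensor $H=r^{\gamma+2}h$ is harmonic. Write $H=B+\sum A_aI_a$ according to \eqref{split}. The tensors $B$ and $A_a$ are harmonic of degree $\gamma$. Since $B$ is traceless, Lemma \ref{liouville} gives $B=0$. If $\gamma<0$, then $A_aR=0$ by Lemma \ref{horizontal}. If $\gamma=0$, then $K_a=A_aR$ lies in $\fg$ and $\sum I_aK_a=HR=0$, so $K_a=0$ by \eqref{indep}.
\end{proof}

The same argument gives the bottom of the spectrum on functions. Estimates of this kind appear in \cite{HS,NS2}; we include the short proof of the version that we need.

\begin{proposition}\label{functions}
The non-zero eigenvalues of $\Delta^M$ on functions are at least $2(m+1)$. The complexified eigenspace for $2(m+1)$ is a sum of $\dim\fg$ copies of $V_2$.
\end{proposition}

\begin{proof}
An eigenfunction with eigenvalue in $(0,2(m+1)]$ extends to a harmonic function $u$ of degree $\beta\in(0,2]$. Its Hessian is harmonic and traceless, of degree $\beta-2$. As above, it equals $\sum A_aI_a$ with $A_a$ harmonic sections of $\fs$. Evaluating on $(R,R)$ gives
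\[
\beta(\beta-1)u=-\textstyle\sum_a\langle\xi_a,A_aR\rangle .
\]
If $\beta<2$, the right-hand side vanishes. Then $\beta=1$, which is excluded by Lemma \ref{liouville}(i) applied to $du$. If $\beta=2$, then $u=\sum\langle\xi_a,K_a\rangle$ with $K_a\in\fg$. Conversely, \eqref{indep} shows that every such function is harmonic and determines the $K_a$.
\end{proof}

From now on, types of forms refer to $I_1$. Let $W=\frac12(R-i\xi_1)$ be the holomorphic Euler field. On $(p,q)$-forms,
\begin{equation}\label{cartan}
\Li_{\Wb}\varphi=\Wb\hook\db\varphi+\db(\Wb\hook\varphi)=\nabla_{\Wb}\varphi+q\varphi .
\end{equation}
On a form of weight $s$ and charge $k$, the operator $\Li_{\Wb}$ acts as $(s-k)/2$.

\begin{lemma}\label{positivity}
Let $\varphi\ne0$ be a harmonic $(p,q)$-form of degree $\gamma>-\frac{m-1}2$. Suppose that $\db^*\varphi=0$, $\Wb\hook\varphi=0$ and $\Li_{\Wb}\varphi=b\varphi$, with $b\in\R$. Then
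\[
\int_M|\db\varphi|^2=(2\gamma+m-1)\,b\int_M|\varphi|^2 .
\]
In particular $b\ge0$, with equality if and only if $\db\varphi=0$.
\end{lemma}

\begin{proof}
We have $\db^*\db\varphi=0$, and \eqref{cartan} gives $\Wb\hook\db\varphi=b\varphi$. Let $f=f(r)\ge0$ be non-zero with compact support. The adjoint of exterior multiplication by $\db r$ is contraction with $\Wb/r$. Hence
\[
0=\int_C\langle\db\varphi,\db(f\varphi)\rangle=\int_Cf\,|\db\varphi|^2+b\int_C\frac{f'}{r}\,|\varphi|^2 .
\]
The radial factors of the two integrals are $\int fr^{2\gamma+m-2}dr$ and $\int f'r^{2\gamma+m-1}dr$. An integration by parts in $r$ gives the formula.
\end{proof}

Lemma \ref{positivity} uses only one of the three pairs \eqref{pairs}. The other two allow us to apply it a second time.

\begin{proposition}\label{gap}
We have $\A_s=0$ unless $s\in\{0,1,2\}$. The module $\A_0\otimes\C$ is a sum of copies of $V_0$, the module $\A_1\otimes\C$ is a sum of copies of $V_1$, and $\A_2\otimes\C$ is a sum of copies of $V_2$ and $V_0$.
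\end{proposition}

\begin{proof}
Suppose that $V_k$ occurs in $\A_s\otimes\C$, so that $0\le s\le2$. Choose $A\neq0$ in it of charge $k$. This is a $(1,1)$-form of degree $s-2\ge-2>-\frac{m-1}2$, with $\db^*A=0$ and $\Wb\hook A=0$. By Lemma \ref{positivity}, $b=(s-k)/2$ is non-negative. We claim that
\begin{equation}\label{dich}
b=0\quad\text{or}\quad b\ge1 .
\end{equation}

Let $\J$ be the derivation of the algebra of complex forms which acts on one-forms by
\[
\J\alpha=\tfrac12\,\alpha\circ(I_2+iI_3)=\alpha^{0,1}\circ I_2 .
\]
It is parallel, it maps $(p,q)$-forms to $(p+1,q-1)$-forms, and it annihilates $\fs$. Since $\J\alpha$ has type $(1,0)$, the operator $\J$ commutes with contraction by any vector of type $(0,1)$. Consequently it commutes with $\Wb\hook{}$ and with $\db^*$, as well as with $\Delta$. By the last expression in \eqref{cartan}, it lowers the eigenvalues of $\Li_{\Wb}$ by one.

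Assume that $b>0$, so that $\db A\ne0$, and put $\psi=\J\db A$. The derivations defined by the $I_a$ span a copy of $\mathfrak{sp}(1)$ acting pointwise on forms, and $\J$ is a raising operator for this action. The form $\db A$ takes values in the image of $T^*C\otimes\fs\otimes\C$, which is a sum of two-dimensional representations. Having type $(1,2)$, it is a lowest weight vector there. Hence $\psi\ne0$.

The form $\psi$ is harmonic and satisfies
\[
\db^*\psi=\J\db^*\db A=0,\qquad \Wb\hook\psi=b\,\J A=0,\qquad \Li_{\Wb}\psi=(b-1)\psi .
\]
Since $s\ge2b>0$, its degree is $s-3>-3\ge-\frac{m-1}2$. Lemma \ref{positivity} now gives $b\ge1$, which proves \eqref{dich}.

As $s=k+2b\le2$, the only possibilities for $(s,k)$ are $(0,0)$, $(1,1)$, $(2,2)$ and $(2,0)$.
\end{proof}

\section{The non-positive spectrum}

The twistor space is the complex orbifold $Z=C/\C^*$, of dimension $2n+1$, where $\C^*$ is generated by $W$. Holomorphic functions of weight $k$ define line orbibundles $\Oh(k)$ on $Z$, positive for $k>0$. Holomorphic $p$-forms of weight $k$ on $C$ define orbibundles $\E^p_k$. Contraction with $W$ gives exact sequences
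\begin{equation}\label{euler}
0\longrightarrow\Omega^p_Z(k)\longrightarrow\E^p_k\longrightarrow\Omega^{p-1}_Z(k)\longrightarrow0 .
\end{equation}
If $-1\in\Sp(1)$ acts trivially on $M$, the corresponding sheaves are zero for odd $k$. We use Hodge theory, Serre duality and the Kodaira--Akizuki--Nakano vanishing theorem on $Z$; their proofs carry over to orbifolds \cite{Bai}.

The holomorphic symplectic form $\sigma=\omega_2+i\omega_3$ has weight $2$. It identifies vector fields of weight $j$ with one-forms of weight $j+2$. Thus
\[
t_j=\dim_\C H^1(Z,\E^1_{j+2})
\]
is the dimension of the weight $j$ part of $H^1(C,T^{1,0}C)$, the space of \emph{infinitesimal deformations of the cone}. By \eqref{euler} and the vanishing theorem, $t_j=0$ for $j<-2$.

\begin{lemma}\label{cohomology}
For $k=0,1,2$, the multiplicity of $V_k$ in $\A_k\otimes\C$ is $t_{k-2}$. Moreover, $t_{-2}=b_2(M)$.
\end{lemma}

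\begin{proof}
The Dolbeault complex of $\E^1_k$ consists of the $(1,q)$-forms $\varphi$ on $C$ of weight $k$ and charge $k$ with $\Wb\hook\varphi=0$. Give it the $L^2$ inner product over $M$. Let $\varphi$ and $\zeta$ belong to this complex, with $q=1$ and $q=0$ respectively, and let $f=f(r)$. Then $\langle\db(f\zeta),\varphi\rangle=f\langle\db\zeta,\varphi\rangle$. The form $r^2\db^*\varphi$ is an admissible choice of $\zeta$. It follows that $\varphi$ is orthogonal to the image of $\db$ if and only if $\db^*\varphi=0$ on $C$. So $H^1(Z,\E^1_k)$ is the space of those $\varphi$ with $\db\varphi=0$ and $\db^*\varphi=0$.

Such a $\varphi$ is harmonic of degree $k-2$. For $k<2$, Lemmas \ref{liouville} and \ref{horizontal} show that $\varphi\in\A_k\otimes\C$. For $k=2$ they leave two possible errors: a multiple of $\omega_1$ in $\varphi$, and an element $\varphi R$ of $\fg\otimes\C$. Both have charge zero, whereas $\varphi$ has charge $2$, so both vanish. Conversely, an element of $\A_k\otimes\C$ of charge $k$ is coclosed, and it is $\db$-closed by Lemma \ref{positivity}. By Proposition \ref{gap}, the elements of charge $k$ count the copies of $V_k$.

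Finally, the elements of $\A_0$ restrict to harmonic two-forms on $M$. Conversely, a harmonic two-form on $M$ pulls back to a harmonic form of degree $-2$ on $C$, which lies in $\fs$ by Lemma \ref{liouville}. (This also recovers the description of harmonic two-forms in \cite{GS}.)
\end{proof}

It remains to describe the invariant part of $\A_2$. Let $\fs_Q$ be the bundle of two-forms on $Q$ which have type $(1,1)$ for all the local almost complex structures of the quaternionic structure. Put
\[
\kappa=\dim\{A\in\Gamma(\fs_Q)\ :\ \delta A=0,\ \Delta^QA=8n\,A\}.
\]

\begin{lemma}\label{basic}
The $\Sp(1)$-invariant part of $\A_2$ has dimension $\kappa$. If $n=1$, then $\kappa=0$.
\end{lemma}

\begin{proof}
The invariant sections of $\fs$ of weight $2$ which vanish on $R$ are the forms $r^2A$, with $A$ pulled back from a section of $\fs_Q$. For any form $\psi$ pulled back from $Q$, the horizontal part of $\delta^M\psi$ is $\delta^Q\psi$, and $\xi_a\hook\delta^M\psi$ is the contraction of $\psi$ with $d\eta_a$. This contraction vanishes for $\psi=A$. If $A$ is coclosed, it also vanishes for $\psi=dA$, by the identity \eqref{primitive} for $r^2A$. Hence $\delta^MA=\delta^QA$, and $\Delta^MA=\Delta^QA$ for coclosed $A$. By \eqref{sepform}, $r^2A$ is then harmonic exactly when $\Delta^QA=2(m-3)A=8nA$.

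If $n=1$, then $\fs_Q$ is the bundle of anti-self-dual forms. A coclosed section is then closed, and so harmonic.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a closed connected $3$-Sasakian manifold of dimension $4n+3\ge7$ which does not have constant curvature. Every non-positive eigenvalue of $\Delta_E$ on TT tensors appears in the following table, with the stated multiplicity.
\[
\begin{array}{l|ccc}
\text{eigenvalue}&-8n&-(4n+1)&0\\ \hline
\text{multiplicity}&\ 3\,b_2(M)\ &\ 6\,t_{-1}\ &\ 9\,t_0+3\kappa
\end{array}
\]
In particular, the coindex is $3b_2(M)+6t_{-1}$, and $M$ is linearly semistable if and only if its cone has no infinitesimal deformation of negative weight.
\end{theorem}

\begin{proof}
The manifold $M$ has real Killing spinors \cite{Ba}, so $\Delta_E\ge-(m-1)^2/4$ on TT tensors \cite{GHP,Wa}. Hence every non-positive eigenvalue is $\gamma(\gamma+m-1)$ for a unique $\gamma\in[-\frac{m-1}2,0]$. By Proposition \ref{reduction}, its multiplicity is $3\dim\A_{\gamma+2}$. Proposition \ref{gap} leaves only $\gamma=-2,-1,0$, which give the three eigenvalues in the table. By Lemmas \ref{cohomology} and \ref{basic},
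\[
\dim\A_0=b_2(M)=t_{-2},\qquad\dim\A_1=2t_{-1},\qquad\dim\A_2=3t_0+\kappa .\qedhere
\]
\end{proof}

Kr\"oncke proved that an Einstein metric with $\mathrm{Ric}=(m-1)g$ and positive coindex is dynamically unstable under the normalised Ricci flow. He also proved that a strictly stable one is dynamically stable if its first non-zero eigenvalue on functions exceeds $2(m-1)$; see \cite{Kr} and \cite[\S2.4]{SS}. By Proposition \ref{functions}, this last condition always holds here.

\begin{corollary}\label{flow}
If $b_2(M)+t_{-1}>0$, then $M$ is dynamically unstable. If $b_2(M)=t_{-1}=t_0=\kappa=0$, then $M$ is strictly stable and dynamically stable.
\end{corollary}

Next we show that $t_{-1}$ and $t_0$ are determined by holomorphic Euler characteristics.

\begin{proposition}\label{index}
We have $h^0(Z,\Oh(1))=0$ and $h^0(Z,\Oh(2))=\dim\fg$. Moreover,
\[
t_{-1}=-\chi(Z,\E^1_1),\qquad t_0=\dim\fg+1-\chi(Z,\E^1_2).
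\]
\end{proposition}

\begin{proof}
Holomorphic functions and forms are harmonic. By Lemma \ref{positivity}, a harmonic function of weight $2$ is holomorphic exactly when it has charge $2$. The first two statements now follow from Proposition \ref{functions}.

Multiplication by $\sigma^n$ gives $\E^1_k\cong\E^{2n+1}_{k+2n}$. By \eqref{euler} and the vanishing theorem, $H^q(Z,\E^1_k)=0$ for $q\ge2$ and $k\ge0$. A section of $\E^1_1$ has degree $0$, so it vanishes by Lemma \ref{liouville}. If $\alpha$ is a section of $\E^1_2$, then $d\alpha$ is a harmonic $(2,0)$-form of degree $0$, and the same lemma gives $d\alpha=c\,\sigma$. Cartan's formula gives
\[
2\alpha=c\,W\hook\sigma+d(W\hook\alpha).
\]
Therefore $H^0(Z,\E^1_2)=\C\,(W\hook\sigma)\oplus dH^0(Z,\Oh(2))$, which has dimension $\dim\fg+1$.
\end{proof}

\section{Examples of stable and unstable manifolds}

\subsection{Regular manifolds}
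If $-1\in\Sp(1)$ acts trivially on $M$, then $t_{-1}=0$ and the coindex is $3b_2(M)$. This applies when $M$ is regular, that is, when $M\to Q$ is a principal bundle over a manifold. Indeed, $Q$ is not $\mathbb{HP}^n$, so the structure group is $\SO(3)$ by a theorem of Salamon \cite{Sa}. The Gysin sequence gives $b_2(M)=b_2(Q)$. By the theorem of LeBrun and Salamon \cite{LS}, and by Hitchin's classification for $n=1$ (see \cite{BG}), this number is zero unless $Q$ is the Grassmannian of two-planes in $\C^{n+2}$, for which it is one. We conclude:

\begin{theorem}\label{regular}
Every closed regular $3$-Sasakian manifold of dimension $4n+3$ is linearly semistable, with the single exception of $\SU(n+2)/\mathrm S(\Un(n)\times\Un(1))$, which has coindex $3$.
\end{theorem}

\subsection{Homogeneous manifolds}
A homogeneous $3$-Sasakian manifold of non-constant curvature is regular, and $Q$ is the Wolf space of a compact simple group $G$ which is not of type $C$. We take $G$ with trivial centre. The twistor space is a generalised flag manifold, so $H^1(Z,TZ)=0$ \cite{Bo}. The bundle $\E^1_2$ is an extension of $TZ$ by $\Oh$, and $H^1(Z,\Oh)=0$. Hence $t_0=0$, and only $\kappa$ has to be computed.

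On the symmetric space $Q$, the Hodge Laplacian is the Casimir operator of $G$. It is normalised so as to equal twice the Einstein constant, $8(n+2)$, on the adjoint representation. We therefore need the representations of $G$ whose Casimir eigenvalue is $n/(n+2)$ times that of the adjoint representation.

Their highest weights lie in the root lattice. Outside type $C$, a non-zero dominant weight in the root lattice either dominates the highest root or equals the highest short root. In the first case the Casimir eigenvalue is at least that of the adjoint representation. The remaining candidates are these:
\[
\begin{array}{l|ccc}
G&\SO(2l+1),\ l\ge3&\mathrm F_4&\mathrm G_2\\ \hline
\text{dimension of the representation}&2l+1&26&7\\
\text{ratio of Casimir eigenvalues}&l/(2l-1)&2/3&1/2\\
n/(n+2)&(2l-3)/(2l-1)&7/9&1/2
\end{array}
\]
The last two rows agree only for $\SO(7)$ and $\mathrm G_2$. In both cases the isotropy group splits the representation as $\R^7=\R^3\oplus\R^4$. The complexified fibre of $\fs_Q$ is $S^2E$, where $E=\C^3\otimes\C^2$ for $\SO(7)$ and $E=S^3\C^2$ for $\mathrm G_2$. It contains the first summand once and does not contain the second. By Frobenius reciprocity, $\R^7$ occurs exactly once among the sections of $\fs_Q$. It does not occur among one-forms, because the isotropy representation is irreducible of dimension greater than seven. These sections are thus coclosed, and $\kappa=7$. We have proved:

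\begin{theorem}\label{homogeneous}
The homogeneous $3$-Sasakian manifolds of non-constant curvature behave as follows.
\begin{enumerate}[\rm(i)]
\item $\SU(n+2)/\mathrm S(\Un(n)\times\Un(1))$ has coindex $3$ and nullity $0$.
\item $\mathrm G_2/\Sp(1)$ and $\SO(7)/(\SO(3)\times\Sp(1))$ have coindex $0$ and nullity $21$.
\item $\SO(N)/(\SO(N-4)\times\Sp(1))$ for $N\ge8$, $\mathrm F_4/\Sp(3)$, $\mathrm E_6/\SU(6)$, $\mathrm E_7/\mathrm{Spin}(12)$ and $\mathrm E_8/\mathrm E_7$ are strictly stable and dynamically stable.
\end{enumerate}
\end{theorem}

\subsection{Seven-manifolds}
Let $n=1$. Split $Q$ into three sets according to the isotropy groups in $\Sp(1)$. Over $Q_1$ they are contained in $\{\pm1\}$, over $Q_2$ they are cyclic and not central, and over $Q_3$ they are not cyclic. Let $Q_0\subset Q_1$ be the set of free orbits. We write $e_j$ for the compactly supported Euler characteristic of $Q_j$, that is, the alternating count of its open simplices in an adapted triangulation.

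We compute the integers
\[
\chi_k=\sum_p(-1)^p\chi(Z,\Omega^p_Z(k))
\]
in two ways. In Kawasaki's Riemann--Roch formula \cite{Ka} for $\chi_k$, the normal factors cancel. The integrand on the fixed set of a local isotropy element is the Euler form of that set, multiplied by the scalar through which the element acts on $\Oh(k)$. By Satake's Gauss--Bonnet theorem \cite{Sat}, a simplex $\tau$ with isotropy group $\Gamma_\tau$ then contributes $(-1)^{\dim\tau}$ times the average of this scalar over $\Gamma_\tau$. So $\chi_k$ is the compactly supported Euler characteristic of the set of points of $Z$ whose isotropy order divides $k$.

The fibre of $Z\to Q$ over a point with isotropy group $\Gamma$ is $S^2/\Gamma$. It has zero, two or three exceptional points over $Q_1$, $Q_2$ or $Q_3$, respectively. Each exceptional point has isotropy order greater than two. The other points have isotropy group $\Gamma\cap\{\pm1\}$, and a non-cyclic $\Gamma$ always contains $-1$. Hence
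\begin{equation}\label{topological}
\chi_0=2(e_1+e_2+e_3),\qquad\chi_1=2e_0,\qquad\chi_2=2e_1-e_3 .
\end{equation}

On the other hand, $W\hook\sigma$ defines a contact distribution $D\subset TZ$ with $\Lambda^2D=\Oh(2)$. Thus $\Omega^1_Z$ is an extension of $D^*$ by $\Oh(-2)$, the bundle $\Omega^2_Z$ is an extension of $\Oh(-2)$ by $D^*(-2)$, and $\Omega^3_Z=\Oh(-4)$. Putting $x(j)=\chi(Z,\Oh(j))$ and $y(j)=\chi(Z,D^*(j))$, we obtain
\begin{gather*}
\chi_k=x(k)-x(k-4)-y(k)+y(k-2),\\
\chi(Z,\E^1_k)=x(k)+x(k-2)+y(k).
\end{gather*}
Serre duality gives $x(-4)=-1$ and $y(j)=-y(-2-j)$, so that $y(-1)=0$. Kodaira vanishing and Proposition \ref{index} give
\[
x(-3)=x(-2)=x(-1)=x(1)=0,\qquad x(0)=1,\qquad x(2)=\dim\fg .
\]
Consequently
\[
\chi_0=2-2y(0),\qquad\chi_1=-y(1),\qquad\chi_2=\dim\fg-y(2)+y(0),
\]
while Proposition \ref{index} reads $t_{-1}=-y(1)$ and $t_0=-y(2)$. Comparing with \eqref{topological}, we find
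\[
t_{-1}=2e_0,\qquad t_0=3e_1+e_2-1-\dim\fg .
\]
Since $\kappa=0$, Theorem \ref{main} takes the following form.

\begin{theorem}\label{seven}
On a closed connected $3$-Sasakian $7$-manifold of non-constant curvature, the numbers $-8$, $-5$ and $0$ have multiplicities
\[
3\,b_2(M),\qquad12\,e_0,\qquad9\,(3e_1+e_2-1-\dim\fg)
\]
as eigenvalues of $\Delta_E$ on TT tensors. All other eigenvalues are positive.
\end{theorem}

For instance, if $Q=\mathbb{CP}^2$, then $e_0=e_2=0$, $e_1=3$ and $\dim\fg=8$, in agreement with Theorem \ref{homogeneous}(i).

\subsection{Manifolds over Hitchin's orbifolds}
For each $l\ge2$, Hitchin \cite{Hi} constructed an $\SO(3)$-invariant self-dual Einstein orbifold which is homeomorphic to $S^4$ and has cone angle $2\pi/(2l-1)$ along an embedded $\mathbb{RP}^2$. Grove, Wilking and Ziller \cite[Theorems B and C]{GWZ} showed that the associated $\SO(3)$-bundle $H_{2l-1}$ is a smooth $3$-Sasakian manifold. Its universal cover $P_l$ is two-connected, with $\pi_3(P_l)=\mathbb Z_l$, so it is not a sphere. The action of $\SO(3)\times\SO(3)$ on $H_{2l-1}$ is covered by an action of $\SO(4)$ on $P_l$, and $H_{2l-1}=P_l/\{\pm1\}$.

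Both manifolds have $b_2=0$, $Q_1=S^4\setminus\mathbb{RP}^2$ and $Q_2=\mathbb{RP}^2$. Thus $e_1=e_2=1$ and $t_0=3-\dim\fg$. Since $\fg$ contains $\mathfrak{so}(3)$, it follows that $t_0=0$. For $P_l$ we have $Q_0=Q_1$, whereas $Q_0$ is empty for $H_{2l-1}$. Theorem \ref{seven} now gives:

\begin{theorem}
For every $l\ge2$, the two-connected $3$-Sasakian manifold $P_l$ has coindex $12$ and nullity $0$, and its only negative eigenvalue is $-5$. All its destabilising eigentensors are odd under the free involution $-1\in\Sp(1)$, and the quotient $P_l/\{\pm1\}$ is strictly stable.
\end{theorem}

\end{document}
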